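\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\End}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Min}{\mathcal{M}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}

\title[Volume of small balls in step two]{Volume of small balls and scalar curvature in sub-Riemannian manifolds of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every sub-Riemannian manifold of step two the volume of small balls has an asymptotic expansion whose first correction is quadratic in the radius. We give a formula for its coefficient, which plays the role of a scalar curvature. We also prove that the spherical Hausdorff measure of such a manifold has a density of class $C^2$, and that this density need not be $C^3$.
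\end{abstract}

\maketitle

\section{Introduction}

The scalar curvature of an $n$-dimensional Riemannian manifold can be read off from the volume of its small balls. If $\beta_n$ is the volume of the Euclidean unit ball, then \cite{Gray}
\[
\mathrm{vol}(B(p,\eps))=\beta_n\eps^n\left(1-\frac{\mathrm{scal}(p)}{6(n+2)}\eps^2+O(\eps^4)\right).
\]
Barilari, Beschastnyi and Lerario \cite{BBL} found the corresponding formula for three-dimensional contact sub-Riemannian manifolds, and proposed it as a definition of scalar curvature. Their proof rests on precise information about the cut time, which is not available for a general Carnot group of step two. In this paper we prove the formula for all sub-Riemannian manifolds of step two, in every dimension and corank.

Throughout, $M$ is a smooth manifold of dimension $n\geq3$, and $\mu$ is a measure on $M$ with smooth positive density, for instance the Popp volume. A sub-Riemannian structure $(D,g)$ of rank $m$ has \emph{step two} if $D+[D,D]=TM$. Its Hausdorff dimension is then $Q=2n-m$. We write $B(p,\eps)$ for its metric balls.

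\begin{theorem}\label{t:main}
Let $(M,D,g)$ be a sub-Riemannian manifold of step two. There are a positive function $c_0\in C^2(M)$ and a continuous function $S$ such that, as $\eps\to0$,
\begin{equation}\label{eq:main}
\mu(B(p,\eps))=c_0(p)\,\eps^Q\left(1-\frac{S(p)}{6(Q+2)}\eps^2+o(\eps^2)\right),
\end{equation}
locally uniformly in $p$. Here $c_0(p)$ is the volume of the unit ball of the nilpotent approximation at $p$, and $S(p)$ is given by \eqref{eq:S}. Moreover, for each $p$ there is a complete asymptotic expansion
\begin{equation}\label{eq:full}
\mu(B(p,\eps))\sim\eps^Q\sum c_{\alpha,j}\,\eps^\alpha(\log\eps)^j,\qquad\alpha\in\mathbb{Q}_{\geq0},\quad j\in\mathbb{N},
\end{equation}
with finitely many terms for $\alpha$ below any given bound. In particular the remainder in \eqref{eq:main} is $O(\eps^{2+\delta})$ for some $\delta=\delta(p)>0$.
\end{theorem}

Nothing is assumed about geodesics. The tangent group may vary with $p$, and it may have abnormal minimizers and cut points that are not conjugate.

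The coefficient $S(p)$ is the sum of two integrals, one over the tangent group and one over the hypersurface of its points that are reached by two minimizers. The second integral is absent in the Riemannian and in the three-dimensional contact case. For a fixed tangent group, $S(p)$ is a polynomial in finitely many Taylor coefficients of the structure and of $\mu$. With our normalization $S$ is additive under products and equals $\mathrm{scal}$ for the Riemannian volume. For the Popp volume in the setting of \cite{BBL}, it is a constant multiple of the invariant $\kappa$.

\subsection{Connection with the Hausdorff measure}
Let $\mathcal{S}^Q$ be the spherical Hausdorff measure, defined with the gauge $\mathrm{diam}^Q$. The question of its smoothness goes back to Montgomery \cite{Mon}. Agrachev, Barilari and Boscain \cite{ABB12} proved that on equiregular manifolds
\begin{equation}\label{eq:density}
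d\mathcal{S}^Q=\frac{2^Q}{c_0}\,d\mu ,
\end{equation}
and that this density is continuous. In corank one they showed that it is $C^3$ but in general not $C^5$. In step two and corank two, Boscain and Gauthier \cite{BG}, following \cite{BBG}, proved that it is $C^1$, and generically $C^2$ outside a set of codimension $7$. These arguments use explicit formulas for the cut time. We determine the optimal class $C^k$ when the corank is arbitrary.

\begin{theorem}\label{t:haus}
On every sub-Riemannian manifold of step two, $\mathcal{S}^Q$ has a density of class $C^2$, and there is a continuous function $S_{\mathcal S}$ such that, locally uniformly in $p$,
\begin{equation}\label{eq:haus}
\mathcal{S}^Q(B(p,\eps))=(2\eps)^Q\left(1-\frac{S_{\mathcal S}(p)}{6(Q+2)}\eps^2+o(\eps^2)\right).
\end{equation}
There is a structure of step two, dimension $12$ and corank $3$ whose density is not $C^3$.
\end{theorem}

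Thus every such manifold has a scalar curvature that depends only on its distance function.

\subsection{Structures of higher step}
The proof uses the step only through the \emph{index condition} of Rizzi and Rovelli \cite{RR}, recalled in Definition~\ref{d:index}. This condition holds whenever there are no nonconstant Goh minimizers, for instance for medium-fat structures.

\begin{theorem}\label{t:general}
Consider a sub-Riemannian structure of any step, possibly of varying rank. If its nilpotent approximation at $p$ satisfies the index condition, then \eqref{eq:main} and \eqref{eq:full} hold at $p$, with $Q$ the homogeneous dimension at $p$. If the structure is equiregular and the condition holds at every point, then Theorem~\ref{t:main} and the first assertion of Theorem~\ref{t:haus} hold in full.

The condition cannot simply be dropped: there is a polynomial structure of varying rank on $\R^3$ with $\mu(B(0,\eps))\geq c_0\eps^Q(1+c\,\eps^{9/5})$ for some $c>0$ and all small $\eps$.
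\end{theorem}

We do not know whether $\delta$ can always be taken equal to $1$ in Theorem~\ref{t:main}.

\subsection{On the strategy of the proof}
As in \cite{BBL}, we rescale $B(p,\eps)$ to the unit ball of a perturbation of the tangent structure. We must then differentiate its volume twice in $\eps$. The cut locus moves with $\eps$ and is unknown. Moreover, in step two the squared distance need not be semiconcave \cite{MM}, so there is no a priori bound on its second derivatives.

We never locate the cut locus. The Hamiltonian is quadratic in the fibers, so a line meets one of its level sets at most twice, unless the direction of the line annihilates $D$. Together with the bracket-generating condition, this shows that outside a set of codimension two the distance is a minimum of at most two smooth functions. That part of the sphere contributes to the volume a smooth function of the parameters.

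The main estimate, Lemma~\ref{l:hess}, shows that a small neighborhood of the exceptional set carries little mass of the Hessian, uniformly in the parameters. A Hamilton--Jacobi equation in the parameters converts this into a bound for the second derivative of the volume. Hence the volume is the sum of a smooth function and of a function with arbitrarily small $C^{1,1}$ seminorm.

\subsection{Related work}
Volumes of balls in three-dimensional Sasakian manifolds were estimated in \cite{AL15}. On H-type foliations, an expansion for the volume of Kor\'anyi balls, which are not metric balls, is given in \cite{BMLV}. A different notion of curvature, attached to a single geodesic, is developed in \cite{ABR}.

For general structures of step two, Baudoin, Junn\'e and Tewodrose \cite{BJT} proved that the rescaled balls lie within $O(\eps)$ of the tangent ball, which gives a relative error $O(\eps)$ for the volume. They also expanded the first moments of the balls to first order. Our derivation of \eqref{eq:full} follows their combination of finite jets and tame integration; see also \cite{AG}. That argument alone does not exclude terms such as $\eps^{3/2}$ or $\eps^2\log\eps$, and gives no regularity in $p$.

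Lemmas~\ref{l:lip} and~\ref{l:graph} are versions with several parameters of results of \cite{RR}, which build on \cite{AS,AL09}. The Riemannian counterparts of Proposition~\ref{p:cut} and of the finiteness of the Hessian measure are in \cite{Heb,IT,MMU}. Lemma~\ref{l:thick} is a variant of Morse's decomposition \cite{Mor}, and Lemma~\ref{l:sard} adapts Derridj's theorem on characteristic points \cite{Der}.

\section{Technical ingredients}

We refer to \cite{ABB} for sub-Riemannian geometry and to \cite[Chapter 3]{AFP} for functions of bounded variation. Hausdorff dimensions and the measures $\Hm^s$ below are Euclidean.

\subsection{Families of structures and exponential map}\label{s:fam}
Let $X_1^a,\dots,X_m^a$ be vector fields on $\R^n$, smooth in $(a,x)$ and not necessarily independent. The parameter $a$ varies in a ball $P\subset\R^k$ centered at $a_0$, which we shrink when necessary. Only horizontal curves from the origin of length less than $3$ will matter. We assume that they stay in a fixed compact set on which the fields are bracket generating, and we cut off the fields outside a neighborhood of this set.

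Let $\End_a:L^2([0,1],\R^m)\to\R^n$ be the end-point map from the origin, and put
\[
F(a,x)=\tfrac12d_a(0,x)^2=\min\{\tfrac12\|u\|^2:\End_a(u)=x\},\qquad O=\{x:\tfrac18<F(a_0,x)<2\}.
\]
The function $F$ is jointly continuous in the region considered; see \cite[Theorem 1.4]{ALN}.

Let $H^a(x,\lam)=\frac12\sum_i\langle\lam,X_i^a(x)\rangle^2$. For $\eta\in T_0^*\R^n$, let $(x(a,\eta),\lam(a,\eta))$ be the image of $(0,\eta)$ under the Hamiltonian flow at time one. We write $\exp_a(\eta)=x(a,\eta)$ and $h(a,\eta)=H^a(0,\eta)$. Define the smooth map
\[
K(a,x,\lam)=-\int_0^1\partial_aH^a\,dt,
\]
where the integral is taken along the trajectory that ends at $(x,\lam)$. The action of a geodesic equals $h$, so the first variation formula and conservation of energy give
\begin{equation}\label{eq:leg}
dh=\lam\cdot dx+K\cdot da,\qquad H^a(x,\lam)=h .
\end{equation}
For fixed $a$ the map $\eta\mapsto(x,\lam)$ is an embedding, and $d\lam\wedge dx=0$ by \eqref{eq:leg}. We always have $F(a,\exp_a\eta)\leq h(a,\eta)$. The set of \emph{minimizing covectors} is
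\[
\Min(a,x)=\{\eta:\exp_a(\eta)=x,\ h(a,\eta)=F(a,x)\}.
\]

Suppose that $G\leq F$ near $(a,x)$, with equality at $(a,x)$, and that $G$ is differentiable there. If $u$ is a minimizing control for $(a,x)$, then $(b,v)\mapsto\frac12\|v\|^2-G(b,\End_b(v))$ has a local minimum at $(a,u)$. By the Lagrange multiplier rule, $u$ is the control of some $\eta\in\Min(a,x)$, and
\begin{equation}\label{eq:HJ}
\partial_xG=\lam(a,\eta),\qquad\partial_aG=K(a,x,\partial_xG).
\end{equation}
This applies to $G=F$ at the points where $F$ is differentiable.

\subsection{Bounded covectors}

\begin{definition}\label{d:index}
A structure satisfies the \emph{index condition} if the following holds. Let $u\neq0$ be a minimizing control from the origin at which $D_u\End$ has corank $c\geq1$, and let $\nu\neq0$ annihilate the image of $D_u\End$. Then $\nu\cdot D_u^2\End$ is positive definite on some subspace of $\ker D_u\End$ of dimension $c+1$.
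\end{definition}

If this form has finite index, then the transport of $\nu$ along the trajectory satisfies the Goh condition, that is, it annihilates all $X_i$ and $[X_i,X_j]$; see \cite{AS} or \cite[Theorem 12.12]{ABB}. Hence the index condition holds in step two. \emph{From now on we assume that $X^{a_0}$ satisfies it.}

\begin{lemma}\label{l:lip}
The function $F$ is locally Lipschitz on $P\times O$, with a uniform constant. There is $R$ such that, for all $(a,x)\in P\times O$, the set $\Min(a,x)$ contains a covector with $|\eta|\leq R$.
\end{lemma}

\begin{proof}
Let a $C^2$ function $G$ touch $F$ from below at $(a,x)$. Put $\lam=\partial_xG$ and let $u$ be a minimizing control. The second-order condition at the local minimum above gives
\begin{equation}\label{eq:second}
\lam\cdot D^2_u\End_a(v,v)\leq\|v\|^2\qquad\text{for }v\in\ker D_u\End_a.
\end{equation}
We claim that $\lam$ is bounded when $a$ is close to $a_0$. Otherwise there are such data with $(a_j,x_j)\to(a_0,x)$, $|\lam_j|\to\infty$, $\lam_j/|\lam_j|\to\nu$ and $u_j\rightharpoonup u$. By continuity of $F$, the control $u\neq0$ is minimizing and $\|u_j\|\to\|u\|$, so $u_j\to u$ strongly. From $u_j=\lam_j\cdot D_{u_j}\End_{a_j}$ we get $\nu\cdot D_u\End_{a_0}=0$.

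Let $L$ be the subspace given by Definition~\ref{d:index}, and let $L'$ be a subspace of dimension $n-c$ on which $D_u\End_{a_0}$ is injective. Since $\dim(L\oplus L')=n+1$, this sum contains unit vectors $v_j\in\ker D_{u_j}\End_{a_j}$. A limit point $v$ lies in $L$. Dividing \eqref{eq:second} by $|\lam_j|$ gives $\nu\cdot D_u^2\End_{a_0}(v,v)\leq0$, a contradiction.

By \eqref{eq:HJ}, the covector $\eta$ and the full differential of $G$ are bounded too. A continuous function with bounded proximal subgradients is locally Lipschitz, and the points where it has one are dense \cite[Chapter 1]{CLSW}. The second assertion follows by passing to the limit.
\end{proof}

\subsection{The cut locus up to codimension two}
The sets that we need to estimate are zero sets of smooth functions. The next notion lets us treat them as if they were manifolds. We say that a subset $Z$ of a manifold $N$ is \emph{thick} in $N$ if, for every open $U\subset N$, a smooth function on $U$ that vanishes on $Z\cap U$ has zero differential on $Z\cap U$. Identities that hold on a thick set can therefore be differentiated. Relatively open subsets of thick sets are thick.

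\begin{lemma}\label{l:thick}
Every subset $Z$ of a manifold $N$ is a countable union of sets, each of which is thick in some submanifold of $N$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$, the case of dimension zero being trivial. Let $Z_0$ be the set of points of $Z$ that have a neighborhood in $Z$ covered by countably many hypersurfaces. By the Lindel\"of property, $Z_0$ is itself so covered, and the induction hypothesis applies to it. The set $Z\setminus Z_0$ is thick in $N$. Indeed, suppose that $G$ vanishes on it near one of its points $z$, and that $d_zG\neq0$. Then $Z\subset Z_0\cup\{G=0\}$ near $z$, which forces $z\in Z_0$.
\end{proof}

We use the following form of Sard's theorem \cite[3.4.3]{Fed}: a $C^\infty$ map sends the set where its rank is at most $r$ to a set of Hausdorff dimension at most $r$. Fix $a$ and write $X_i=X_i^a$.

\begin{lemma}\label{l:sard}
Let $\Phi:N\to\R^n$ be smooth and let $Z\subset\Phi^{-1}(O)$. Suppose that, whenever $Z'\subset Z$ is thick in a submanifold $N'$ and $z\in Z'$, the space $T_z:=d_z\Phi(T_zN')$ either has dimension at most $n-2$, or is a hyperplane containing all the vectors $X_i(\Phi(z))$. Then $\Phi(Z)$ has Hausdorff dimension at most $n-2$.
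\end{lemma}

\begin{proof}
By Lemma~\ref{l:thick} and Sard's theorem, it suffices to exclude the second alternative. It holds on a relatively open subset of $Z'$, so we may suppose that it holds on all of $Z'$. Let $\mathfrak g$ be the space of vector fields $Y$ on $\R^n$ with $Y(\Phi(z))\in T_z$ for all $z\in Z'$.

Near a point of $Z'$, choose $n-1$ coordinates $x'$ such that $x'\circ\Phi$ is a submersion on $N'$. Given $Y\in\mathfrak g$, choose a local smooth field $\tilde Y$ on $N'$ with $\tilde Y(x'\circ\Phi)=(Yx')\circ\Phi$. Since $dx'$ is injective on $T_z$, we have $\tilde Y(G\circ\Phi)=(YG)\circ\Phi$ on $Z'$ for every smooth $G$. By thickness we may differentiate this identity, and for $Y_1,Y_2\in\mathfrak g$ we obtain
\[
[\tilde Y_1,\tilde Y_2](G\circ\Phi)=([Y_1,Y_2]G)\circ\Phi\qquad\text{on }Z'.
\]
So $\mathfrak g$ is a Lie algebra containing the $X_i$. This contradicts the bracket-generating condition unless $Z'$ is empty.
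\end{proof}

We call $(a,x)\in P\times O$ \emph{nondegenerate} if $\Min(a,x)$ consists of one or two regular points of $\exp_a$, and \emph{degenerate} otherwise.

\begin{proposition}\label{p:cut}
For every $a\in P$, the points $x\in O$ such that $(a,x)$ is degenerate form a set of Hausdorff dimension at most $n-2$. Near a nondegenerate point, $F$ is the minimum of smooth functions $F^j$, one for each minimizing covector $\eta_j$. They satisfy $\partial_aF^j=K(a,x,\partial_xF^j)$, and at the given point $\partial_xF^j=\lam(a,\eta_j)$. In particular their gradients in $x$ are distinct.
\end{proposition}

\begin{proof}
At a nondegenerate point, extend each $\eta_j$ to a smooth local solution of $\exp_a(\eta_j(a,x))=x$, and put $F^j=h(a,\eta_j(a,x))\geq F$. At nearby points, the bounded covectors given by Lemma~\ref{l:lip} are close to one of the $\eta_j$, so they are equal to some $\eta_j(a,x)$. Hence $F=\min F^j$. The formulas for the derivatives follow from \eqref{eq:leg}.

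Now fix $a$ and omit it. The set $\Min(x)$ is never empty, so there are three kinds of degenerate points. In each application of Lemma~\ref{l:sard} we show that $\dim T_z\leq n-1$, and that if equality holds then $T_z=\ker\nu$ with $H(x,\nu)=0$. The last equation says that $\nu$ annihilates all the $X_i(x)$.

\emph{(a) At least three minimizing covectors.} Let $Z$ be the set of triples of distinct covectors $(\eta_1,\eta_2,\eta_3)$ with the same endpoint $x\in O$ and the same value of $h$. Let $\Phi=\exp(\eta_1)$. The final covectors $\lam_j$ are distinct. On a thick piece, the three differentials of $x$ agree, and so do those of $h$. By \eqref{eq:leg}, each $\lam_i-\lam_j$ annihilates $T_z$.

If $T_z$ is a hyperplane, then $T_z=\ker\nu$ with $\nu=\lam_2-\lam_1$, and the three $\lam_j$ are collinear. The polynomial
\[
q(t)=H(x,\lam_1+t\nu)
\]
has degree at most two and takes the same value at three points. Its coefficient of $t^2$, which is $H(x,\nu)$, therefore vanishes.

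\emph{(b) Two minimizing covectors, one of them critical.} Let $Z$ be the set of pairs as above with $\eta_1$ critical. Again $\nu=\lam_2-\lam_1$ annihilates $T_z$, and $q(0)=q(1)$. Take $v\neq0$ in the kernel of $d_{\eta_1}\exp$. The covector $\nu_1=d\lam(v)$ is nonzero. Since $d\lam\wedge dx=0$, it annihilates the image of $d_{\eta_1}\exp$, which contains $T_z$. So if $T_z$ is a hyperplane, $\nu_1$ is proportional to $\nu$. Differentiating $H(x,\lam)=h$ along $v$ gives
\[
\partial_\lam H\cdot\nu_1=dh(v)=\lam\cdot dx(v)=0.
\]
Thus $q'(0)=0$. Hence $q$ is constant and $H(x,\nu)=0$.

\emph{(c) One minimizing covector $\eta$, which is critical.} Points of rank at most $n-2$ are handled by Sard's theorem. The points of rank $n-1$ are covered by countably many charts in which
\[
\exp(y,s)=(y,\phi(y,s)),\qquad y\in\R^{n-1},\quad s\in\R.
\]
At $\eta$ we have $\phi_s=0$. If $\phi_{ss}\neq0$, then the image of a small neighborhood of $\eta$ misses a sequence of points tending to $x$. Their bounded minimizing covectors accumulate at an element of $\Min(x)$ other than $\eta$, which is impossible. So it suffices to consider $\Phi=\exp$ and $Z=\{\phi_s=\phi_{ss}=0\}\cap\Phi^{-1}(O)$.

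On a thick piece, $T_z$ lies in the hyperplane spanned by the vectors $x_{y_i}$. Suppose that it equals this hyperplane. Then $dy$ is onto on $T_zN'$. Since $d\phi_s=\phi_{sy}\cdot dy$ vanishes on $T_zN'$, we get $\phi_{sy}=0$. Thus $x_s=x_{ss}=x_{sy_i}=0$ at $z$.

The equation $d\lam\wedge dx=0$ gives the identity $\lam_s\cdot x_{y_i}=\lam_{y_i}\cdot x_s$ in the whole chart. Evaluating it and its $s$-derivative at $z$, we see that $\nu=\lam_s\neq0$ and $\lam_{ss}$ both annihilate $T_z$. So $\lam_{ss}$ is a multiple of $\nu$. From $h_s=\lam\cdot x_s$ we also get $h_s=h_{ss}=0$ at $z$. Differentiating $H(x,\lam)=h$ once and twice in $s$ now yields
\[
\partial_\lam H\cdot\nu=0,\qquad 2H(x,\nu)+\partial_\lam H\cdot\lam_{ss}=0 .
\]
Hence $H(x,\nu)=0$.
\end{proof}

\subsection{Second derivatives of integrals}\label{s:env}
This subsection contains the analytic part of the proof. It will be applied both to $F$ and to the function whose graph is the unit sphere.

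Let $\Theta\subset\R^\ell$ be a ball, $\ell\geq2$, and let $f$ be a Lipschitz function on $P\times\Theta$. We write $f_a=f(a,\cdot)$, and $\nabla$, $D^2$ refer to the variable $\theta\in\Theta$. A point $(a,\theta)$ is \emph{simple} if $f$ is smooth near it. It is \emph{double} if near it $f=\min(f^+,f^-)$, where $f^\pm$ are smooth and, at that point, $f^+=f^-$ and $\nabla f^+\neq\nabla f^-$.

For fixed $a$, the double points form a smooth hypersurface $J_a\subset\Theta$. Square brackets denote the jump of a quantity across $J_a$. The points that are neither simple nor double form a relatively closed set $\Sigma_a\subset\Theta$. We call $a$ \emph{good} if $\Hm^{\ell-1}(\Sigma_a)=0$. We make two assumptions.

\begin{itemize}
\item[(A)] There is a Lipschitz map $\Gamma$ such that $\partial_af=\Gamma(a,\theta,f,\nabla f)$ almost everywhere.
\item[(B)] There are an $\ell$-dimensional manifold $N$, a compact set $\mathcal C\subset\R^k\times N$, and smooth $\R^\ell$-valued maps $\pi,\xi$ defined near $\mathcal C$, with the following property. For a dense set of good parameters $a$ and for almost every $\theta$, there is $\eta$ with $(a,\eta)\in\mathcal C$ such that $\pi_a(\eta)=\theta$, the differential $d_\eta\pi_a$ is invertible, and
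\[
D^2f_a(\theta)=d_\eta\xi_a\circ(d_\eta\pi_a)^{-1}.
\]
\end{itemize}

For a unit vector $e$, let $p_e$ be the orthogonal projection onto $e^\perp$. For an open set $A\subset\Theta$ put $\|A\|=\sum_e\Hm^{\ell-1}(p_eA)$, where $e$ runs over the coordinate vectors $e_i$ and the vectors $(e_i+e_j)/\sqrt2$, $i<j$. Every $\Hm^{\ell-1}$-null set has open neighborhoods $A$ with $\|A\|$ arbitrarily small.

\begin{lemma}\label{l:hess}
For every $a\in P$, the distribution $D^2f_a$ is a finite measure. There is a bounded function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for all $a\in P$ and all open $A\subset\Theta$
\[
|A|+|D^2f_a|(A)\leq\omega(\|A\|).
\]
\end{lemma}

\begin{proof}
Let $a$ be one of the parameters in (B), let $L$ be the Lipschitz constant of $f$, and fix $e$. Almost every line parallel to $e$ misses $\Sigma_a$. On such a line $f_a$ is locally a minimum of two smooth functions, so its second derivative is a measure with nonpositive singular part. The integral of this measure over any interval is at least $-2L$. Its total variation is therefore at most $2L+2\int|\partial_e^2f_a|$, where $\partial_e^2f_a$ is the pointwise derivative. Integrating over the lines through $A'=p_eA$ gives
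\[
|D^2f_a(e,e)|(A)\leq2L\,\Hm^{\ell-1}(A')+2\int_{\Theta\cap p_e^{-1}(A')}|\partial_e^2f_a|\,d\theta .
\]

Fix a Riemannian metric on $N$. By (B) and the area formula, the last integral is at most
\[
C\int_{\{\eta\,:\,(a,\eta)\in\mathcal C,\ p_e\pi_a(\eta)\in A'\}}j_e\,d\eta,\qquad j_e=|\det d\pi_a|\,|(d\pi_a)^{-1}e| .
\]
By Cramer's rule, $j_e$ is the $(\ell-1)$-dimensional Jacobian of $p_e\circ\pi_a$. It is therefore defined and continuous on all of $\mathcal C$, including the critical points of $\pi_a$.

Given $\tau>0$, the region where $j_e<\tau$ contributes at most $C\tau$. The compact set $\mathcal C\cap\{j_e\geq\tau\}$ is covered by finitely many coordinate boxes in which the components of $a$ and of $p_e\circ\pi$ are all but one of the coordinates. This set contributes at most $C_\tau\Hm^{\ell-1}(A')$. By polarization, and since $|A|\leq C\|A\|$, we obtain
\[
|A|+|D^2f_a|(A)\leq C\tau+C_\tau\|A\|
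\]
with constants independent of $a$. The estimate extends to all $a$ by lower semicontinuity of the total variation on open sets. Take the infimum over $\tau$.
\end{proof}

A map is \emph{strictly differentiable} at a point if there is a linear map such that the Lipschitz constant of their difference tends to zero on shrinking neighborhoods of that point.

\begin{proposition}\label{p:env}
Let $\Psi(a,\theta,r)$ be smooth on $\R^k\times\Theta\times\R$ and vanish for $\theta$ outside a compact subset of $\Theta$. Then
\[
I(a)=\int_\Theta\Psi(a,\theta,f(a,\theta))\,d\theta
\]
is of class $C^{1,1}$, and $dI$ is strictly differentiable at every good parameter $a$. If $k=1$, then at such a parameter
\begin{equation}\label{eq:I2}
I''(a)=\int_\Theta\frac{\partial^2}{\partial a^2}\big(\Psi(a,\theta,f(a,\theta))\big)\,d\theta-\int_{J_a}\partial_r\Psi\,\frac{[\partial_af]^2}{|[\nabla f]|}\,d\Hm^{\ell-1}.
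\end{equation}
The first integrand is computed at simple points, and both integrals converge absolutely.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $\Psi$ vanishes for $\theta$ outside an open set $A$, and put $w=\omega(\|A\|)$. We show that $dI$ is $Cw$-Lipschitz, where $C$ involves the derivatives of $\Psi$ in $a$ and $r$ but not those in $\theta$. The argument is the usual passage from space to time regularity for conservation laws.

Let $P'\subset P$ be open. Composition with a Lipschitz map multiplies total variation by at most a constant. So, by (A) and Lemma~\ref{l:hess}, the distribution $D_\theta\partial_af$ is a measure of mass at most $Cw|P'|$ on $P'\times A$. But $D_\theta\partial_af=D_a\nabla f$. Therefore the full derivative of the map
\[
(a,\theta)\mapsto(a,\theta,f,\nabla f)
\]
has mass at most $Cw|P'|$ on $P'\times A$. Using (A) again, the same is true of $D_a\partial_af$. Since
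\[
dI=\int(\partial_a\Psi+\partial_r\Psi\,\partial_af)\,d\theta,
\]
the distributional Hessian of $I$ is bounded by $Cw$ times Lebesgue measure, as claimed. Taking $A=\Theta$ shows that $I\in C^{1,1}$.

\emph{Step 2.} Let $a_1$ be good and $\tau>0$. Let $\Sigma$ be the intersection of $\Sigma_{a_1}$ with the $\theta$-support of $\Psi$. It is compact and $\Hm^{\ell-1}$-null, so it has an open neighborhood $A$ with $C\omega(\|A\|)<\tau$. Take a smooth function $0\leq\chi(\theta)\leq1$ that vanishes near $\Sigma$ and equals $1$ outside $A$. Split $I=I_\chi+I_{1-\chi}$ by multiplying $\Psi$ by $\chi$ and by $1-\chi$. By Step 1, $dI_{1-\chi}$ is $\tau$-Lipschitz.

The function $I_\chi$ is smooth near $a_1$. Indeed, a partition of unity reduces it to finitely many integrals near simple or double points, and near a double point the hypersurface $\{f^+=f^-\}$ depends smoothly on $a$. It follows that the Hessians of $I_\chi$ at $a_1$ converge as $\tau\to0$, and that their limit is the strict derivative of $dI$ at $a_1$.

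\emph{Step 3.} Let $k=1$. Near a double point, put $G=f^+-f^-$, so that $f=f^-+\min(0,G)$. The singular part of $\partial_a^2f$ is $-(\partial_aG)^2|\nabla G|^{-1}\Hm^{\ell-1}|_{J_a}$. This proves \eqref{eq:I2} for $I_\chi$.

By (A), at simple points we have $|\partial_a\nabla f|\leq C(1+|D^2f|)$, and then $|\partial_a^2f|\leq C(1+|D^2f|)$. At double points (A) gives $|[\partial_af]|\leq C|[\nabla f]|$. Both integrands in \eqref{eq:I2} are thus dominated by the finite measure $C(d\theta+|D^2f_{a_1}|)$. Let $A$ shrink to $\Sigma$ and use dominated convergence.
\end{proof}

\subsection{Nilpotent approximation and spheres}\label{s:nil}
Let $X_1,\dots,X_m$ be a local generating frame of a sub-Riemannian structure, orthonormal in the case of constant rank. Take privileged coordinates at $p$, with weights $w_1,\dots,w_n$, and let $\psi$ be the density of $\mu$ in these coordinates. Put $Q=\sum w_j$ and, for real $\eps\neq0$,
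\[
\delta_\eps x=(\eps^{w_1}x_1,\dots,\eps^{w_n}x_n),\qquad X_i^\eps=\eps(\delta_{1/\eps})_*X_i .
\]
The fields $X_i^\eps$ extend smoothly to $\eps=0$, where they define the nilpotent approximation \cite{Bel}.

In the equiregular case we use exponential coordinates of an adapted frame. They depend smoothly on $p$ and satisfy $X_i(0)=\partial_i$, and we take $a=(p,\eps)$ as the parameter. Otherwise $p$ is fixed and $a=\eps$. In both cases $a_0$ corresponds to $\eps=0$, and $h(a,\eta)$ does not depend on $a$. The assumptions of Section~\ref{s:fam} hold by Gronwall's inequality, because nilpotent trajectories of bounded length are bounded. We call this the \emph{rescaled family}.

The dilation $\delta_t$ maps geodesics of $X^{t\eps}$ to geodesics of $X^\eps$. It preserves nondegeneracy, and
\begin{equation}\label{eq:scale}
F(p,\eps,\delta_tx)=t^2F(p,t\eps,x).
\end{equation}
A change of variables gives, for both signs of $\eps$,
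\begin{equation}\label{eq:V}
\mu(B(p,|\eps|))=|\eps|^QV(p,\eps),\qquad V(p,\eps):=\int_{\{F(p,\eps,\cdot)<1/2\}}\psi(\delta_\eps x)\,dx .
\end{equation}
In particular $V$ is even in $\eps$, and $V(p,0)=c_0(p)$.

We use polar coordinates $x=\delta_r\theta$, with $r>0$ and $\theta$ in the Euclidean sphere $S^{n-1}$. Then $dx=r^{Q-1}dr\,d\sigma(\theta)$ for a smooth measure $\sigma$.

\begin{lemma}\label{l:graph}
Consider any family as in Section~\ref{s:fam} for which $X^{a_0}$ is a nilpotent approximation satisfying the index condition. Then $\partial_rF\geq c>0$ almost everywhere on $P\times O$. There is a positive Lipschitz function $\rho$ on $P\times S^{n-1}$ such that
\[
\{F(a,\cdot)\leq\tfrac12\}=\{\delta_r\theta:0\leq r\leq\rho(a,\theta)\},
\]
and $\{F(a,\cdot)=\frac12\}$ is the graph of $\rho(a,\cdot)$.
\end{lemma}

\begin{proof}
Let $\Rad=r\partial_r=\sum w_jx_j\partial_j$. By homogeneity $[X_i^{a_0},\Rad]=X_i^{a_0}$. So $\frac{d}{dt}\langle\lam,\Rad\rangle=2H^{a_0}$ along the Hamiltonian flow, and $\langle\lam,\Rad\rangle=2h(a_0,\eta)$ at time one. By \eqref{eq:HJ} and Lemma~\ref{l:lip}, at almost every point $\partial_xF=\lam(a,\eta)$ with $\eta$ minimizing and bounded. By continuity, $\Rad F$ has a positive lower bound on $P\times O$ if $P$ is small.

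Thus $F$ is Lipschitz and increases at a definite rate along the dilation orbits in $O$. Moreover $F(a,\cdot)$ is uniformly close to $F(a_0,\cdot)$, and balls are connected. So the unit ball contains $\{F(a_0,\cdot)\leq\frac14\}$ and is contained in $\{F(a_0,\cdot)<1\}$. The equation $F(a,\delta_r\theta)=\frac12$ therefore has a unique solution $r=\rho(a,\theta)$, which is Lipschitz.
\end{proof}

\begin{proposition}\label{p:V}
For the rescaled family, $V$ is of class $C^{1,1}$ near $a_0$, and $dV$ is strictly differentiable at every point with $\eps=0$. This remains true if $\psi(\delta_\eps x)$ is replaced by any smooth function of $(a,x)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:graph},
\[
V(a)=\int_{S^{n-1}}\int_0^{\rho(a,\theta)}\psi(\delta_{\eps r}\theta)\,r^{Q-1}dr\,d\sigma(\theta).
\]
After a partition of unity on $S^{n-1}$, this is a sum of integrals as in Proposition~\ref{p:env}, with $\ell=n-1$ and $f=-\rho$. We have to check (A) and (B), and that the parameters with $\eps=0$ are good.

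Let $x=\delta_\rho\theta$ be a nondegenerate point of the unit sphere. Each $F^j$ in Proposition~\ref{p:cut} coincides with $F$ on an open set having $(a,x)$ in its closure. Hence $\partial_rF^j\geq c$ and $|dF^j|\leq C$ at $(a,x)$. The equations $F^j=\frac12$ define smooth functions $\rho^j$, and locally $\rho=\max\rho^j$. The final covectors satisfy
\begin{equation}\label{eq:lamrho}
\lam_j=\partial_rF^j\,(dr-\nabla\rho^j\cdot d\theta),\qquad H^a(x,\lam_j)=\tfrac12 .
\end{equation}
These relations determine $\lam_j$ from $(a,\theta,\rho,\nabla\rho^j)$. So if there are two minimizing covectors, then $\nabla\rho^1\neq\nabla\rho^2$ and $(a,\theta)$ is a double point of $f$. If there is only one, then $(a,\theta)$ is simple.

Call $a$ \emph{admissible} if the degenerate points of its unit sphere form an $\Hm^{n-2}$-null set. An admissible parameter is good, and for almost every $\theta$ the point $\delta_\rho\theta$ is then nondegenerate with one minimizing covector.

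Fix $(p,\eps)$. By Proposition~\ref{p:cut}, its degenerate set is $\Hm^{n-1}$-null. Apply Eilenberg's inequality \cite[2.10.25]{Fed} to the Lipschitz function $F(p,\eps,\cdot)$. For almost every $t$ close to $1$, the degenerate set meets the sphere of radius $t$ in an $\Hm^{n-2}$-null set. By \eqref{eq:scale}, $(p,t\eps)$ is admissible for these $t$. Taking $\eps=0$, we see that $(p,0)$ is admissible. Taking $\eps\neq0$, we see that for each $p$ almost every $\eps$ is admissible.

The nondegenerate points with one minimizing covector therefore correspond to an open set of $(a,\theta)$ of full measure. On this set
\[
\partial_a\rho=-K(a,x,\lam)/\langle\lam,\partial_r\rangle .
\]
By \eqref{eq:lamrho}, the right-hand side is a function of $(a,\theta,\rho,\nabla\rho)$. This function is smooth near the closure of the values attained, since $c\leq\partial_rF\leq C$. Cutting it off gives (A).

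For (B), take $N=\{\eta:h(\eta)=\frac12\}$. Let $\pi(a,\eta)$ be the $\theta$-coordinate of $\exp_a(\eta)$, and let $\xi=\langle\lam,\partial_\theta\rangle/\langle\lam,\partial_r\rangle$. Let $\mathcal C$ be the closure of the set of pairs $(a,\eta)$, where $\eta$ is the minimizing covector of a point as in the previous paragraph. It is compact because $|\eta|\leq R$, and $\langle\lam,\partial_r\rangle\geq c$ on it. Near such an $\eta$, the map $\exp_a$ is a diffeomorphism that sends $N$ onto the graph of $\rho(a,\cdot)$. So $\pi_a$ is a local diffeomorphism and $\nabla f_a=\xi_a\circ\pi_a^{-1}$. This proves (B).
\end{proof}

\section{Proof of the main theorems}

Structures of step two satisfy the index condition. We therefore prove the positive statements of Theorems~\ref{t:main}, \ref{t:haus} and~\ref{t:general} together. The two counterexamples are in Appendix~\ref{s:app}.

\subsection{The second-order expansion}\label{s:exp}
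Since $V$ is even in $\eps$, we have $\partial_\eps V(p,0)=0$. By Proposition~\ref{p:V}, $V(p,\eps)=c_0(p)+\frac12\partial_\eps^2V(p,0)\eps^2+o(\eps^2)$. In view of \eqref{eq:V}, this is \eqref{eq:main} with
\begin{equation}\label{eq:SV}
S(p)=-3(Q+2)\,\frac{\partial_\eps^2V(p,0)}{V(p,0)} .
\end{equation}

In the equiregular case, fix $p_0$ and $\tau>0$. On a neighborhood of $(p_0,0)$, the map $dV$ differs from its linearization at $(p_0,0)$ by a $\tau$-Lipschitz map. Hence, for $p$ near $p_0$, the second derivatives of $V$ at $(p,0)$ and at $(p_0,0)$ differ by at most $\tau$. The remainder in the expansion above is then at most $\tau\eps^2$. So $c_0\in C^2$, the function $S$ is continuous, and \eqref{eq:main} is locally uniform.

\subsection{The curvature coefficient}
Fix $p$ and multiply $\mu$ by a constant so that $\psi(0)=1$; this does not change $S$. Write
\[
\psi(\delta_\eps x)=1+\eps\psi_1(x)+\eps^2\psi_2(x)+O(\eps^3).
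\]
Let $F_0$ be half the squared distance from the origin in the nilpotent approximation. At its nondegenerate points, put $F_j=\partial_\eps^jF|_{\eps=0}$ for $j=1,2$, computed on each smooth branch. Let $J$ be the hypersurface of nondegenerate points with two minimizing covectors. By \eqref{eq:scale}, these objects extend by dilations from $O$ to $\R^n\setminus\{0\}$, and $F_j$ is homogeneous of degree $2+j$.

\begin{proposition}\label{p:S}
With absolutely convergent integrals,
\begin{equation}\label{eq:S}
-\frac{S(p)}3\int_{\R^n}e^{-F_0}dx=\int_{\R^n}e^{-F_0}\big(2\psi_2-2\psi_1F_1+F_1^2-F_2\big)dx+\int_Je^{-F_0}\frac{[F_1]^2}{|[\nabla F_0]|}\,d\Hm^{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{p:env} applies to $f=F$ on small balls in $O$, with $\ell=n$ and $a=\eps$. Indeed, every parameter is good by Proposition~\ref{p:cut}, (A) is \eqref{eq:HJ}, and (B) holds with $N=T_0^*\R^n$, $\pi=x$, $\xi=\lam$ and $|\eta|\leq R$. For $\varphi\in C_c^\infty((\frac14,1))$, equation \eqref{eq:scale} gives
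\[
\int\varphi(F(\eps,x))\,\psi(\delta_\eps x)\,dx=\int_0^\infty\varphi(t^2/2)\,d\big(t^QV(t\eps)\big).
\]
Comparing second derivatives at $\eps=0$ and using \eqref{eq:I2}, we obtain
\begin{multline*}
V''(0)\int_0^\infty\varphi(t^2/2)\,d(t^{Q+2})\\
=\int\big(2\psi_2\varphi+(2\psi_1F_1+F_2)\varphi'+F_1^2\varphi''\big)dx-\int_J\varphi'\frac{[F_1]^2}{|[\nabla F_0]|}\,d\Hm^{n-1},
\end{multline*}
where on the right $\varphi$ and its derivatives are evaluated at $F_0$.

The measure that multiplies $\varphi^{(j)}$ is homogeneous of degree $Q+2+2j$. Its image under $F_0$ is therefore a multiple of $s^{Q/2+j}ds$. After integrating by parts, every term is a constant times $\int\varphi(s)s^{Q/2}ds$. Hence the identity also holds for $\varphi(s)=e^{-s}$. For this choice the left-hand side is $(Q+2)V''(0)V(0)^{-1}\int e^{-F_0}dx$, and \eqref{eq:SV} concludes the proof.
\end{proof}

\begin{remark}
The integrands can be computed along the geodesics of the nilpotent approximation. Write $H^\eps=H_0+\eps H_1+\eps^2H_2+\cdots$. By Proposition~\ref{p:cut},
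\[
F_1=-\int_0^1H_1\,dt,\qquad F_2=\partial_\eps K+\partial_\lam K\cdot\nabla F_1 .
\]
So $F_1$ is linear in $H_1$, and $F_2$ is a linear term in $H_2$ plus a quadratic term in $H_1$. For a fixed nilpotent approximation, $S(p)$ is thus a linear form in the coefficients of $\eps^2$ in $X_i^\eps$ and $\psi\circ\delta_\eps$, plus a quadratic form in the coefficients of $\eps$.

In Riemannian normal coordinates $F_1=F_2=\psi_1=0$ and $\psi_2=-\frac16\mathrm{Ric}(x,x)$, so \eqref{eq:S} gives $S=\mathrm{scal}$. In general \eqref{eq:main} implies that the integral of $e^{-d(p,\cdot)^2/2\eps^2}$ over a small neighborhood of $p$ is a constant times $\eps^Q(1-\frac16S(p)\eps^2+o(\eps^2))$. This shows that $S$ is additive under products.
\end{remark}

\subsection{The complete expansion}
Fix $p$ and an integer $q\geq2$. Write $X_i^\eps=X_i^{\eps,q}+\eps^{q+1}Y_i^\eps$, where $X_i^{\eps,q}$ is the Taylor polynomial of degree $q$ in $\eps$. It is a polynomial in $(\eps,x)$. Let $V_q(\eps)$ be the integral, over the unit ball of $X^{\eps,q}$, of the Taylor polynomial of degree $q$ of $\psi(\delta_\eps x)$. Apply Lemma~\ref{l:graph} to the family $X_i^{\eps,q}+\tau Y_i^\eps$, with parameter $(\eps,\tau)$. Since $\rho$ is Lipschitz in $\tau$,
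\[
V(\eps)=V_q(\eps)+O(\eps^{q+1}).
\]

By Lemmas~\ref{l:lip} and~\ref{l:graph}, the closed unit ball of $X^{\eps,q}$ is
\[
\{\delta_t\exp_\eps(\eta):0\leq t\leq1,\ |\eta|\leq R,\ h(\eta)\leq\tfrac12\}.
\]
The exponential map of $X^{\eps,q}$ is analytic in $(\eps,\eta)$. So these balls, and the regions under the polynomial densities above them, are the slices of compact subanalytic sets.

By the theorem of Comte, Lion and Rolin \cite{CLR}, the volume of the slices of such a set is a polynomial in globally subanalytic functions of the parameter and in their logarithms. A globally subanalytic function of one variable has a convergent Puiseux expansion at $0^+$. Hence, for small $\eps>0$, the bounded function $V_q$ is a polynomial in $\log\eps$ whose coefficients are convergent Puiseux series.

The terms with $\alpha<q+1$ are determined by $V$. Letting $q\to\infty$ gives \eqref{eq:full}. By \eqref{eq:main}, the only terms with $\alpha\leq2$ are the constant and the multiple of $\eps^2$. The remainder is therefore $O(\eps^{2+\delta})$ for some $\delta>0$.

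\subsection{The Hausdorff measure}
By \eqref{eq:density} and Section~\ref{s:exp}, $\mathcal S^Q$ has a $C^2$ density. In the coordinates centered at $p$, write this density as $\sum_{|\alpha|\leq2}b_\alpha(p)x^\alpha+o(|x|^2)$. The coefficients $b_\alpha$ are continuous and the remainder is locally uniform in $p$. On $B(p,\eps)$ the remainder is $o(\eps^2)$.

Proposition~\ref{p:V} applies to each weight $(\delta_\eps x)^\alpha$. The corresponding integral equals $|\eps|^{-Q}\int_{B(p,|\eps|)}x^\alpha dx$, so it is even in $\eps$. As in Section~\ref{s:exp}, it has a locally uniform expansion to order $\eps^2$, with continuous coefficients and no linear term. Summing over $\alpha$ gives \eqref{eq:haus}. The leading coefficient is $2^Q$ by \eqref{eq:density}.

\appendix
\section{Remarks on sharpness}\label{s:app}

\subsection{A density that is not $C^3$}
Write $x=(x_0,y)$ and $x'=(x_0',y')$ for points of $\R\times\R^3$. For $b>0$, let $G_b$ be the Carnot group with coordinates $(x,x',z)\in\R^4\times\R^4\times\R^3$ whose horizontal curves satisfy
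\[
\dot z=\pi b\,(x_0\dot y-\dot x_0y)+\pi(x_0'\dot y'-\dot x_0'y').
\]
Length is the Euclidean length of the projection to $(x,x')$. Treating $b$ as one more horizontal coordinate, we obtain a structure of step two and rank $9$ on $(0,\infty)\times\R^{11}$. Its nilpotent approximation at $(b,0)$ is $\R\times G_b$.

Take Lebesgue measure as $\mu$, and let $F_b$ be half the squared distance from the origin in $G_b$. By homogeneity, $c_0(b,0)$ is a constant multiple of $W(b)=\int_{G_b}e^{-F_b}$. By \eqref{eq:density}, it suffices to show that $W$ is not $C^3$ at $b=1$.

\emph{The distance.} We compute $F_b$ by concave maximization, as in \cite{Li}. Let $\theta\in\R^3$ with $r=|\theta|<1$. On curves from $0$ to $x$ in $\R^4$, the functional $\int_0^1(\frac12|\dot x|^2-\pi\theta\cdot(x_0\dot y-\dot x_0y))\,dt$ is strictly convex, by Wirtinger's inequality. Solving its linear Euler--Lagrange equation gives the minimum value
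\[
\phi(x,\theta)=\tfrac12|y_\perp|^2+\tfrac12\pi r\cot(\pi r)(x_0^2+y_\parallel^2)=\tfrac12|x|^2-\sum_{j\geq1}\frac{r^2x_0^2+(\theta\cdot y)^2}{j^2-r^2}.
\]
Here $y_\parallel$ and $y_\perp$ are the components of $y$ along and orthogonal to $\nn=\theta/|\theta|$.

Put $\Phi(\theta)=\phi(x,b\theta)+\phi(x',\theta)$ on the ball $|\theta|<\min(1,1/b)$. If $x_0x_0'\neq0$, then $D^2\Phi<0$ and $\Phi\to-\infty$ at the boundary. So $\theta\mapsto z=-\nabla\Phi(\theta)$ is a diffeomorphism onto $\R^3$. The curves that minimize the two functionals lift to a horizontal curve ending at $(x,x',z)$. This curve therefore minimizes energy, and $F_b=\Phi(\theta)+\theta\cdot z$.

\emph{The derivative of $W$.} From now on let $r=b|\theta|$ and $\sigma=\sin(\pi r)/\pi r$. Substitute $x_0=\sigma\alpha$, $y_\parallel=\sigma\beta$ and $y_\perp=\gamma$, and do the same for the primed variables with $r'=|\theta|$. Up to a rotation in the $(\alpha,\beta)$-plane, $(\alpha,\beta,\gamma)$ is the initial velocity of the first curve. We find
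\[
F_b=\tfrac12\big(\alpha^2+\beta^2+|\gamma|^2+\alpha'^2+\beta'^2+|\gamma'|^2\big),\qquad-b\,\partial_bF_b=\tfrac12(\alpha^2+\beta^2)(1-\sigma\cos\pi r),
\]
where the derivative is taken at fixed $(x,x',z)$. Since $|b\,\partial_bF_b|\leq2F_b$, we can differentiate under the integral sign. This gives
\[
bW'(b)=\int_{|\theta|<\min(1,1/b)}\mathfrak m(b,|\theta|)\,d\theta ,
\]
where $\mathfrak m$ is the integral, in the variables $\alpha,\beta,\gamma,\alpha',\beta',\gamma'$, of
\[
e^{-F_b}\cdot\tfrac12(\alpha^2+\beta^2)(1-\sigma\cos\pi r)\cdot\sigma^2\sigma'^2\det(-D^2\Phi).
\]
The last factor is the Jacobian of the exponential map in the variables given by the initial velocity and $\theta$. It is a polynomial in the velocity, with coefficients that are smooth for all $(b,\theta)$. Hence $\mathfrak m$ extends smoothly to a neighborhood of $b=|\theta|=1$. There we use $s=1-r$ and $s'=1-r'$ as coordinates.

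\emph{The singularity.} As $s\to0^+$, only the term $j=1$ of $\phi$ is singular, and $\sigma=s+O(s^2)$. Differentiating that term twice gives
\[
-(D^2_\theta\phi)(x,b\theta)=\frac1s\Big(\alpha^2\,\nn\otimes\nn+(\gamma+\beta\nn)\otimes(\gamma+\beta\nn)\Big)+O(1),
\]
with an error that is polynomially bounded in $\alpha,\beta,\gamma$. For $s,s'$ positive and comparable, it follows that
\[
\sigma^2\sigma'^2\det(-D^2\Phi)=(\alpha^2s'+\alpha'^2s)\,|\gamma\wedge\gamma'|^2+O(s^2).
\]
The Gaussian means of $\frac12(\alpha^2+\beta^2)\alpha^2$ and of $\frac12(\alpha^2+\beta^2)\alpha'^2$ are $2$ and $1$. Hence
\[
\mathfrak m=c\,(2s'+s)+O(s^2+s'^2),\qquad c>0.
\]
Since $\mathfrak m$ is smooth, this holds in a full neighborhood of $s=s'=0$.

Let $b=1+t$. For $t\leq0$, the function $bW'(b)$ is the integral of $\mathfrak m$ over $|\theta|<1$. For $t\geq0$, it is the integral over $|\theta|<1/b$. Both integrals are smooth in $t$ near $0$. On the shell between the two spheres $s=s'-t+O(t^2)$, so they differ by
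\[
4\pi c\int_0^t(3s'-t)\,ds'+O(t^3)=2\pi c\,t^2+O(t^3).
\]
Thus $W'''$ has a nonzero jump at $b=1$. This completes the proof of Theorem~\ref{t:haus}.

\subsection{Failure of the quadratic law in higher step}
On $\R^3$ with Lebesgue measure, consider the generating frame
\[
\partial_x,\qquad\partial_y,\qquad x^5\partial_z,\qquad y^6\partial_z .
\]
The weights at the origin are $(1,1,6)$. Rescaling multiplies the last field by $\eps$ and leaves the others unchanged. So the rescaled unit balls satisfy $B^0\subset B^\eps$. For small $\tau>0$, consider the points with
\[
|x|\leq\tau/2,\qquad1-2\tau^2\leq y\leq1-\tau^2 .
\]
If such a point lies in $B^0$, it is reached by a control with $\|u\|\leq1$ and $\|u_2\|^2\geq y^2\geq1-4\tau^2$. Then $\|u_1\|,\|u_3\|\leq2\tau$, and so $|z|\leq(2\tau)^6$.

On the other hand, the constant controls $(x,y,0,v)$ with $|v|\leq\tau/2$ have norm less than $1$ and reach $z=\eps vy^6/7$. So $B^\eps$ contains all such points with $|z|\leq\eps\tau/28$. Choose $\tau=c\,\eps^{1/5}$, with $c$ so small that $(2\tau)^6\leq\eps\tau/56$. Then
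\[
|B^\eps|-|B^0|\geq\frac{\eps\tau^4}{28}=c'\eps^{9/5},
\]
which completes the proof of Theorem~\ref{t:general}.

\end{document}
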